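\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\mathbf w}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[The Tannaka groups $H_{m|n}$]{The Tannaka group of the irreducible representations of the General Linear Supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
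\subjclass[2020]{17B10, 17B55, 18M25, 20G05}
\keywords{Supergroups, semisimplification, Duflo--Serganova functor, fusion rules}

\begin{abstract}
We determine the Tannaka group $H_{m|n}$ of the semisimplification of the tensor category generated by the irreducible representations of $GL(m|n)$. Heidersdorf and Weissauer reduced this problem to $m=n$ and described the group up to certain exceptional cases. We prove their conjecture that $H_{n|n}$ is connected and that its characters are the Berezin powers, so there are no exceptional cases. On the other hand we show that, up to summands of superdimension zero, the irreducible representations with rectangular highest weight are exterior powers of those with a single row. For $n\geq 4$ the group is therefore smaller than the product given in earlier work. We prove that there are no further relations.
\end{abstract}

\maketitle

\section{Introduction}

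Let $k$ be an algebraically closed field of characteristic zero and let $m\geq n\geq 1$. Tensor products of irreducible representations of $GL(m|n)$ are rarely semisimple, and their decomposition is not known in general. In this article we determine the group which governs this decomposition up to summands of superdimension zero.

\subsection{The semisimplification}
Let $\T_{m|n}^+$ be the karoubian tensor category generated by the irreducible representations of superdimension $\geq0$. Its quotient by the negligible morphisms is the representation category of a pro-reductive group $H_{m|n}$. The main theorem of Heidersdorf and Weissauer in \cite{HW3} is the decomposition
\begin{equation}\label{eq:dec}
H_{m|n}\cong GL(m-n)\times H_n,\qquad H_n:=H_{n|n}.
\end{equation}

The irreducible representations $X_\lambda$ of $GL(n|n)$ of positive superdimension are indexed by the sequences $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ of integers. Each defines an irreducible representation $V_\lambda$ of $H_n$ of dimension $m(\lambda)=\sdim X_\lambda$. We write $B=X_{(1,\dots,1)}$ for the even Berezin character. Two weights $\lambda,\mu$ are \emph{equivalent} if $X_\mu$ is a Berezin twist of $X_\lambda$ or of $X_\lambda^\vee$. A weight is of type (SD) if $X_\lambda^\vee$ is a Berezin twist of $X_\lambda$, and of type (NSD) otherwise. Let $G_n$ be the derived group of the identity component of $H_n$, and let $G_\lambda$ be its image in $GL(V_\lambda)$.

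\subsection{Earlier results}
The group $H_n$ was studied in \cite{HW2}. Theorem 1.8 of that paper states that $G_n$ is the product of the $G_\lambda$ over all equivalence classes, and that $G_\lambda$ is $SL(V_\lambda)$, $SO(V_\lambda)$ or $Sp(V_\lambda)$, except possibly for certain \emph{exceptional} weights of type (SD). For these $H_n$ would be disconnected and $G_\lambda$ would be $SL(m(\lambda)/2)$. The smallest undecided weight is $(3,2,1,0)$. It is conjectured in \cite{HW2} that there are no exceptional weights and that $B$ generates the Picard group, and Conjecture 1.4 there gives the resulting description of $H_n$. The description of $H_{m|n}$ in \cite{HW3} carries the same caveat.

\subsection{The main theorems}

\subsubsection{Connectedness} Our first result removes the caveat.

\begin{thm}[Connectedness]\label{thm:A}
The group $H_n$ is connected, and its character group is freely generated by $B$. In particular every indecomposable object of $\T^+_{n|n}$ of superdimension $1$ is a power of $B$, and there are no exceptional weights.
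\end{thm}

\subsubsection{Rectangles} Our second result shows that the product description has to be corrected. We write $M\equiv M'$ if $M$ and $M'$ are isomorphic up to indecomposable summands of superdimension zero. For $d\geq2$ put $\sigma_d=(d-1,0,\dots,0)$.

\begin{thm}[Rectangle relations]\label{thm:B}
For $d\geq 2$ and $0\leq p\leq\min(d,n)$,
\[ \Lambda^p(X_{\sigma_d})\equiv X_{(d-p,\dots,d-p,0,\dots,0)}, \]
where the entry $d-p$ occurs $p$ times.
\end{thm}

For example, $\Lambda^2(X_{(3,0,0,0)})\equiv X_{(2,2,0,0)}$ for $GL(4|4)$. The groups $SL(4)$ and $SO(6)$ attached to these two weights are thus related by the usual isogeny and are not independent factors of $G_4$. For $\lambda=(3,3,0,0,0)$ the group $G_\lambda$ is $SL(5)$ acting on $\Lambda^2k^5$, and not $SL(10)$. Hence \emph{Theorem 1.8(1) and Conjecture 1.4 of \cite{HW2} do not hold as stated for $n\geq4$}.

\subsubsection{The structure theorem} Every weight with exactly two distinct entries is a Berezin twist of a weight in Theorem \ref{thm:B}. For $n\geq2$ let $\Sigma_n$ consist of the $\sigma_d$, $d\geq2$, and of one representative of each equivalence class of weights with at least three distinct entries. Put $\Sigma_1=\emptyset$. Let $c(\lambda)+\frac12$ be the mean of the $2n$ endpoints of the cup diagram of $\lambda$ (Section \ref{sec:cups}), and put $\ell(\lambda)=m(\lambda)c(\lambda)$. In the (SD) case there is a nondegenerate pairing $X_\lambda\otimes X_\lambda\to B^{2c(\lambda)}$, unique up to a scalar. It defines a symmetric or alternating form on $V_\lambda$.

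\begin{thm}[Structure theorem]\label{thm:C}
The group $H_{m|n}$ is the product of $GL(m-n)$ and the group of all
\[ \bigl(t,(h_\lambda)\bigr)\in\Gm\times\prod_{\lambda\in\Sigma_n}GL(V_\lambda) \]
such that $\det h_\lambda=t^{\ell(\lambda)}$ for all $\lambda$, and $h_\lambda$ multiplies the form on $V_\lambda$ by $t^{2c(\lambda)}$ whenever $\lambda$ is of type {\rm(SD)}. Here $t$ is the character $B$. For $n\geq2$,
\[ G_n\cong\prod_{d\geq2}SL(\min(d,n))\ \times\prod_{\lambda\in\Sigma_n\setminus\{\sigma_2,\sigma_3,\dots\}}G_\lambda . \]
In the second product $G_\lambda=SL(V_\lambda)$ in the {\rm(NSD)} case. In the {\rm(SD)} case $G_\lambda$ is $SO(V_\lambda)$ or $Sp(V_\lambda)$ according to the parity of the form.
\end{thm}

The parity of the form is computed in \cite[Theorem 1.3]{HW2}; our proofs do not need it. The three theorems determine the action of $H_n$ on every $V_\lambda$, and hence all fusion rules up to superdimension zero (Section \ref{sec:final}).

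\subsubsection{Proof of the main theorems} The key step is Theorem \ref{thm:rigid}, which recognises Berezin powers from their Duflo--Serganova cohomology. To prove it we restrict to $GL(1|1)^n$. Using that $DS(X_\lambda)$ is semisimple, we show that the cohomology of an indecomposable summand of nonzero superdimension has no free part. The remaining problem concerns equivariant vector bundles on projective space. Connectedness and the determinants of the $X_\lambda$ follow directly. The determinant of $X_{\sigma_d}$ and two weight estimates then give Theorem \ref{thm:B}.

The passage between $GL(n|n)$ and $GL(1|1)^n$ rests on the work of Serganova and Sherman \cite{SS} and of Entova-Aizenbud, Serganova and Sherman \cite{ESS}. The plan of finding $G_\lambda$ by induction along $H_{n-1}\to H_n$, with the help of the classification of small representations, is taken from \cite{HW2}. We carry out this induction anew and do not use the structure theorem of \cite{HW2}. The decomposition \eqref{eq:dec} is quoted from \cite{HW3}.

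\section{The category $\T_n^+$ and the DS functor}

Until Section \ref{sec:final} we assume $m=n$. Let $\g=\mathfrak{gl}(n|n)=\g_{-1}\oplus\g_0\oplus\g_1$ with its usual grading, and let $T$ be the diagonal torus of $GL(n|n)$.

\subsection{Irreducible representations}
For $\nu\in\Z^n$ put $[\nu]=(\nu_1,\dots,\nu_n\,|-\nu_n,\dots,-\nu_1)$. The module $X_\lambda$ has highest weight $[\lambda]$. Up to parity shift the $X_\lambda$ are the irreducible modules of the principal block, and all modules in the other blocks have superdimension zero. So we may take $\T_n^+$ to consist of the direct summands of sums of tensor products of the $X_\lambda$. A module is \emph{negligible} if all its indecomposable summands have superdimension zero.

Besides the dual $M^\vee$ we use the twisted dual $M^*$. The functor $*$ is exact and contravariant, commutes with tensor products, preserves weights and fixes each $X_\lambda$.

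\subsection{Cup diagrams}\label{sec:cups}
The cup diagram of $\lambda$ consists of $n$ noncrossing cups with left ends at the integers $\lambda_i-i+1$, such that every integer under a cup is itself an endpoint \cite{BS}. A cup which is not enclosed by another is an \emph{outer cup}; together with the cups it encloses it forms a \emph{sector}. A cup $(a,a+1)$ is a \emph{leaf}. The number of leaves is the number of distinct entries of $\lambda$. Tensoring with $B$ translates the diagram by $1$, and passing to $X_\lambda^\vee$ reflects it by $a\mapsto 1-a$ \cite[Proposition 21.1]{HW1}. For an outer cup $\gamma$ we write $\lambda\setminus\gamma$ for the weight of $GL(n-1|n-1)$ obtained by deleting $\gamma$.

\subsection{The tannakian tower}
For an odd operator $u$ of square zero on $M$ put $H(M,u)=\ker u/\operatorname{im}u$. If $u\in\g_1$ has rank one, this is the Duflo--Serganova functor $DS$, a tensor functor to the representations of $GL(n-1|n-1)$.

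\begin{thm}[{\cite[Theorem 16.1]{HW1}}]\label{thm:DS}
$DS(X_\lambda)\cong\bigoplus_\gamma X_{\lambda\setminus\gamma}$, where $\gamma$ runs over the outer cups of $\lambda$.
\end{thm}

Consequently $m(\lambda)$ is the number of orderings of the cups in which each cup precedes the cups it encloses. We call such orderings \emph{admissible}.

\begin{thm}[{\cite[Theorem 1.1]{HW2}, \cite[Theorem 4.1]{HW3}}]\label{thm:tower}
The semisimplification of $\T_n^+$ is $Rep(H_n)$ for a pro-reductive group $H_n$. There is a homomorphism $H_{n-1}\to H_n$ such that restriction along it is given on objects by $DS$.
\end{thm}

The irreducible representations of $H_n$ correspond bijectively to the indecomposable objects of $\T_n^+$ of nonzero superdimension. We have $H_1=\Gm$, with standard character $B$.

\subsection{Iterated cohomology}
Let $K=GL(1|1)^n\subset GL(n|n)$. The odd part of its $i$-th factor is spanned by the matrix units $x_i=E_{i,n+i}$ and $y_i=E_{n+i,i}$, whose weights we denote by $\beta_i$ and $-\beta_i$. The elements $z_i=[x_i,y_i]$ are central in $\Lie K$, and $B$ has weight $\sum\beta_i$.

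A \emph{word} is a sequence $\w=(w_1,\dots,w_s)$ with $w_j\in\{x_{i_j},y_{i_j}\}$ and distinct indices $i_1,\dots,i_s$. It is \emph{complete} if $s=n$. Let $I(\w)$ be the set of indices which do not occur. For a $K$-module $N$ put
\[ D_\w(N)=H(\cdots H(H(N,w_1),w_2)\cdots,w_s). \]
This is a tensor functor, and it preserves superdimensions. The torus $T$ and the factors of $K$ indexed by $I(\w)$ act on $D_\w(N)$. If $N$ is a $GL(n|n)$-module, so does the subgroup $GL(n-s|n-s)$ on the coordinates indexed by $I(\w)$.

\begin{lem}\label{lem:words}
As a $GL(n-s|n-s)$-module, $D_\w(X_\lambda)$ is a direct sum of modules $X_\mu$. Its isomorphism class, including the action of $T$, depends only on $\lambda$ and $(i_1,\dots,i_s)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:DS}, $H(X_\lambda,x_i)$ is a sum of modules $X_\mu$, on each of which the torus of the $i$-th factor acts by a character. It is therefore fixed by $*$, and $H(X_\lambda,y_i)\cong H(X_\lambda^*,x_i)^*\cong H(X_\lambda,x_i)$. Now iterate.
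\end{proof}

In particular, if $\w$ is complete and $M\in\T_n^+$, then $D_\w(M)$ is purely even of dimension $\sdim M$. It vanishes if $M$ is negligible.

\section{Restriction to $GL(1|1)^n$}

\subsection{Free summands}
Let $N$ be an indecomposable $K$-module with $\sdim N\neq0$. Each $z_i$ acts on $N$ by a scalar. This scalar is zero, because a supercommutator has supertrace zero. So $N$ is a module over the exterior algebra on the $x_i$ and $y_i$. For a set of indices $I$ put $\tau_I=\prod_{i\in I}x_iy_i$. The next proof uses a relative trace, as in Higman's criterion for finite groups.

\begin{prop}\label{prop:free}
Let $N$ be an indecomposable $K$-summand of $M=X_1\otimes\dots\otimes X_q$, where each $X_j$ is of the form $X_\lambda$, and assume $\sdim N\neq0$. Let $\w$ be a word with $I=I(\w)\neq\emptyset$. Then $\tau_I$ acts by zero on $D_\w(N)$.
\end{prop}

\begin{proof}
Write $\tau=\tau_I$, and let $\g'$ be the Lie superalgebra of the subgroup $GL(n-s|n-s)$ attached to $\w$. The algebra $A=U(\g')^{\otimes q}$ acts on $M$ factor by factor. It supercommutes with the factors of $K$ indexed by $i\notin I$, so it acts on $D_\w(M)\cong\bigotimes_jD_\w(X_j)$. By Lemma \ref{lem:words} the image of $U(\g')$ in $End_k(D_\w(X_j))$ is a product of full endomorphism algebras $End_k(X_\mu)$. The image of $A$ in $End_k(D_\w(M))$ is therefore semisimple.

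We regard $\tau$ as an element of $A$ via the coproduct. By semisimplicity there is $\theta\in A$ with $\tau\theta\tau=\tau$ on $D_\w(M)$. Since $\tau$ is even and of weight zero, we may assume the same of $\theta$. Let $e:M\to N$ be a $K$-equivariant projection and put $\psi=e\theta|_N$. This endomorphism of $N$ is even and commutes with $T$ and with $x_i,y_i$ for $i\notin I$. As $e$ commutes with $\tau$, we have $\tau\psi\tau=\tau$ on $D_\w(N)$. Define
\[ \phi=\Bigl(\prod_{i\in I}\ad(x_i)\ad(y_i)\Bigr)(\psi)\in End_k(N). \]
The operators $\ad(x_i),\ad(y_i)$, $1\leq i\leq n$, on $End_k(N)$ anticommute and have square zero. Hence $\phi$ is a $K$-endomorphism of $N$.

In the expansion of $\phi$, every term other than $\tau\psi$ ends with some $x_i$ or $y_i$, $i\in I$. Therefore $\phi\tau=\tau\psi\tau$, and so $\phi\tau=\tau$ on $D_\w(N)$. If $\tau D_\w(N)\neq0$, then $1$ is an eigenvalue of $\phi$. Since $N$ is indecomposable, $\phi-1$ is then nilpotent, and the supertrace of $\phi$ is $\sdim N\neq0$. This is impossible, because $\phi$ is a supercommutator.
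\end{proof}

\subsection{Vector bundles}
Let $I\neq\emptyset$ and let $W$ be the span of the $x_i,y_i$, $i\in I$. We use the passage from $\Lambda(W)$-modules to sheaves on $\mathbb P(W)$ due to Bernstein, Gelfand and Gelfand \cite{BGG}. A $T$-module is \emph{isotypic} if it has at most one weight.

\begin{lem}\label{lem:bundle}
Let $N$ be a finite dimensional supermodule over $\Lambda(W)$ with a compatible action of $T$. Assume that $\tau_IN=0$ and that, for each $i\in I$, the space $H(N,x_i)\oplus H(N,y_i)$ is purely even and isotypic. Then $N$ is purely even and isotypic.
\end{lem}

\begin{proof}
\emph{Step 1: a vector bundle.} The weights of $W$ are distinct, so the $T$-fixed points of $\mathbb P=\mathbb P(W)$ are the $[x_i]$ and $[y_i]$. The set of $[u]\in\mathbb P$ with $H(N,u)_{\bar1}\neq0$ is closed, $T$-stable and without fixed points. Hence it is empty. The ranks of $u$ on $N_{\bar0}$ and on $N_{\bar1}$ are semicontinuous and add up to $\dim N_{\bar1}$, so they are constant on $\mathbb P$. Consider the tautological complex
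\[ \cdots\to N_{\bar1}\otimes\OO(-1)\to N_{\bar0}\otimes\OO\to N_{\bar1}\otimes\OO(1)\to\cdots . \]
Let $\mathcal B\subset\mathcal Z\subset N_{\bar0}\otimes\OO$ be the image and the kernel. Then $\E=\mathcal Z/\mathcal B$ is a $T$-equivariant vector bundle with fibres $H(N,u)$, and the sequence
\begin{equation}\label{eq:four}
0\to\mathcal Z(-2)\to N_{\bar0}\otimes\OO(-2)\to N_{\bar1}\otimes\OO(-1)\to\mathcal B\to0
\end{equation}
is exact.

\emph{Step 2: $\E$ is trivial.} We may assume $\E\neq0$. An equivariant line bundle on a $T$-stable line has degree zero if and only if it has the same weight at the two fixed points. Applying this to $\det\E$ on the line through $[x_i]$ and $[y_i]$ shows that $\det\E$ has degree zero. So $\det\E$ has the same weight at all fixed points. The fibres of $\E$ at the fixed points are isotypic, hence they all have the same weight.

On a $T$-stable line the Harder--Narasimhan filtration of $\E$ is equivariant, and its graded pieces have degree zero by the same criterion. Thus $\E$ is trivial on every $T$-stable line. The lines on which $\E$ is not trivial form a closed $T$-stable subset of the Grassmannian without fixed points, so there are none. A bundle on $\mathbb P$ which is trivial on all lines is trivial \cite[Chapter I, Theorem 3.2.1]{OSS}.

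\emph{Step 3: invariant vectors.} Recall that $H^j(\mathbb P,\OO(a))=0$ for $j>0$ and $a\geq-j$. For $j\geq1$, the sequence \eqref{eq:four} twisted by $1-j$ and the triviality of $\E$ give
\[ H^j(\mathcal B(1-j))\hookrightarrow H^{j+2}(\mathcal Z(-1-j))\twoheadleftarrow H^{j+2}(\mathcal B(1-(j+2))). \]
By descending induction $H^j(\mathcal B(1-j))=0$ for all $j\geq1$. In particular $H^0(\mathcal Z)\to H^0(\E)$ is surjective. Now $H^0(\mathcal Z)$ is the space of even vectors killed by $W$. Hence, for fixed $u\neq0$, every class in $H(N,u)$ is represented by such a vector. The same holds for $N^\vee$.

The pairing between $H(N,u)$ and $H(N^\vee,u)$ is perfect. We obtain a decomposition $N=U\oplus N'$ of $\Lambda(W)$-modules in which $U$ is purely even of dimension $\sdim N$. For every $u\neq0$ the space $H(N',u)$ is even of superdimension zero, so it vanishes. Then $Ext^\bullet_{\Lambda(W)}(k,N')$, the cohomology of $k[W]\otimes N'$, is supported at the origin and hence finite dimensional. So $N'$ is free. As $\tau_IN=0$, we get $N'=0$. Thus $N$ is even and equal to $H(N,x_i)$, which is isotypic.
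\end{proof}

\subsection{Return to $GL(n|n)$}
The following lemma is a consequence of the Green correspondence in \cite[Section 2]{ESS}. For convenience we derive it from the splitting theorem of \cite{SS}. The argument for $S_n$ in its proof also appears in \cite{ESS}.

\begin{lem}\label{lem:green}
Let $M$ be a finite dimensional $GL(n|n)$-module. If $\one$ is a direct summand of $M|_K$, then it is a direct summand of $M$.
\end{lem}

\begin{proof}
Write $G=GL(n|n)$ and $\tilde K=K\rtimes S_n$, and let $W$ be the odd part of $\Lie K$. Choose even $K$-invariants $v\in M$ and $f\in M^\vee$ with $\langle f,v\rangle=1$. The element $x=\sum x_i$ is centralised by the diagonal subgroup $GL(n)\supset S_n$. This group is connected with Lie algebra $[x,\g_{-1}]$, so it acts trivially on $H(M,x)$ and $H(M^\vee,x)$. Averaging $v$ and $f$ over $S_n$ therefore does not change $\langle f,v\rangle$. So we may assume that both are $\tilde K$-invariant.

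The cohomology $H^\bullet_G(M)$ is computed by the complex $C_G(M)$ of $G_{\bar0}$-equivariant polynomial maps $F:\g_{\bar1}\to M$ with differential $(dF)(u)=uF(u)$; see \cite{BKN}. The same holds for $\tilde K$, with $W$ in place of $\g_{\bar1}$. Both are complexes of modules over $R=k[\g_{\bar1}]^{G_{\bar0}}$. By \cite[Theorem 1.1]{SS} the subgroup $SL(1|1)^n$, and hence $\tilde K$, is splitting: there is a $G$-map $k[G/\tilde K]\to k$ with $1\mapsto1$. (This is proved over $\mathbb C$. It is a linear condition defined over $\mathbb Q$, so it holds over $k$.) By Shapiro's lemma we obtain an $R$-linear map of degree zero
\[ \pi:H^\bullet_{\tilde K}(M)\cong H^\bullet_G(k[G/\tilde K]\otimes M)\to H^\bullet_G(M), \]
which is left inverse to restriction.

Write the elements of $\g_{\bar1}$ as pairs $(a,b)$ of $n\times n$ matrices, and let $\delta\in R$ be the product of the determinant and the discriminant of $ab$. An element with $\delta\neq0$ is $G_{\bar0}$-conjugate into $W$, by a group element which is unique up to $\tilde K_{\bar0}$. So $\{\delta\neq0\}\cong G_{\bar0}\times^{\tilde K_{\bar0}}(W\cap\{\delta\neq0\})$, and the restriction $C_G(M)\to C_{\tilde K}(M)$ becomes an isomorphism after inverting $\delta$. Hence $\delta^j(v-\pi(v))$ is a coboundary in $C_{\tilde K}(M)$ for some $j$. Evaluating at $u\in W$ with $\delta(u)\neq0$ gives $v-\pi(v)\in uM$. Similarly $f-\pi(f)\in uM^\vee$. Since $u$ kills $v$ and $\pi(f)$, the $G$-invariants $\pi(f)$ and $\pi(v)$ satisfy $\langle\pi(f),\pi(v)\rangle=1$.
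\end{proof}

\begin{thm}[Recognition of Berezin powers]\label{thm:rigid}
Let $Y\in\T_n^+$ be indecomposable with $\sdim Y\neq0$. Suppose that for each complete word $\w$ the $T$-module $D_\w(Y)$ is isotypic, with a weight that depends only on the sequence of indices of $\w$. Then $Y\cong B^a$ for some $a\in\Z$.
\end{thm}

\begin{proof}
Let $N$ be an indecomposable $K$-summand of $Y$ with $\sdim N\neq0$. We claim that for every word $\w$ the space $D_\w(N)$ is purely even and isotypic, with a weight that depends only on the sequence of indices. For complete words this holds by assumption, and we use descending induction on the length. If $\w$ is not complete, Proposition \ref{prop:free} and the induction hypothesis show that Lemma \ref{lem:bundle} applies to $D_\w(N)$ with $I=I(\w)$. So $D_\w(N)$ is even and isotypic. It then equals $D_{(\w,x_i)}(N)$ for any $i\in I$, and the claim follows.

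For the empty word we find that $N$ is even and one dimensional. Its weight vanishes on the $z_i$, so it has the form $\sum a_i\beta_i$. This is the weight of $D_\w(Y)$ for every complete $\w$, and hence it does not depend on $N$. Conjugating $N$ by $S_n$ shows that all $a_i$ are equal, say to $a$. By Lemma \ref{lem:green}, the indecomposable module $B^{-a}\otimes Y$ is trivial.
\end{proof}

\section{Connectedness and determinants}

\begin{prop}\label{prop:conn}
The group $H_n$ is connected.
\end{prop}

\begin{proof}
Let $Y\in\T_n^+$ be indecomposable and correspond to an irreducible representation of a finite quotient of $H_n$. Only finitely many indecomposable modules of nonzero superdimension occur in the tensor powers of $Y$. For a complete word $\w$, the weights of all the spaces $D_\w(Y)^{\otimes j}$ therefore lie in a finite set. So the only weight of $D_\w(Y)$ is zero. By Theorem \ref{thm:rigid}, $Y\cong B^a$, and clearly $a=0$.
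\end{proof}

The next formula is \cite[Theorem 1.2]{HW2}. Theorem \ref{thm:rigid} gives a new proof.

\begin{prop}\label{prop:det}
$\Lambda^{m(\lambda)}(X_\lambda)\equiv B^{\ell(\lambda)}$.
\end{prop}

\begin{proof}
The left side has superdimension one, so it has a unique indecomposable summand $Y$ which is not negligible. For complete $\w$ we have $D_\w(Y)=\det D_\w(X_\lambda)$. By Lemma \ref{lem:words} and Theorem \ref{thm:rigid}, $Y\cong B^a$ for some $a$.

To find $a$ we apply $DS^{n-1}$. By Theorem \ref{thm:DS}, $DS^{n-1}(X_\lambda)=\bigoplus B^{b}$. The sum runs over the admissible orderings, and $(b,b+1)$ is the last cup of the ordering. It remains to show that the average of $b+\frac12$ is the mean of all endpoints. We use induction on $n$, the case $n=1$ being clear. If there is only one sector, its outer cup comes first, and deleting it does not change the mean. If there are several sectors, the last cup lies in a given sector with $n'$ cups for the proportion $n'/n$ of the orderings, and all admissible orderings of this sector occur equally often among these. So the claim follows from the claim for the single sectors.
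\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:conn} it remains to determine the characters. A character $\chi$ occurs in a tensor product of representations $V_\lambda$. Pass to a connected reductive algebraic quotient of $H_n$ through which these and $B$ factor. Its connected centre acts on $V_\lambda$ by a character whose $m(\lambda)$-th power is $B^{\ell(\lambda)}$. Hence $\chi^j=B^a$ for some $j>0$ and some $a$, first on the connected centre and then on the whole group. The restriction of $\chi$ to $H_1=\Gm$ is $B^b$ for some $b$, and so $a=jb$. Then $\chi B^{-b}$ has finite order and is trivial. Finally $B$ has infinite order, as it does on $H_1$.
\end{proof}

\begin{cor}\label{cor:restr}
Each $V_\lambda$ is irreducible under $G_n$. The restrictions of $V_\lambda$ and $V_\mu$ to $G_n$ are isomorphic if and only if the two cup diagrams are translates of each other. In particular $V_\lambda$ is selfdual under $G_n$ if and only if $\lambda$ is of type {\rm(SD)}.
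\end{cor}

\begin{proof}
Irreducibility follows from connectedness. If the restrictions are isomorphic, then $Hom_{G_n}(V_\lambda,V_\mu)$ is a character $B^a$, and so $X_\mu\cong B^a\otimes X_\lambda$. The converse is clear.
\end{proof}

\section{Rectangular weights}

Fix $d\geq2$. For $0\leq p\leq\min(d,n)$ let $\rho_p=(d-p,\dots,d-p,0,\dots,0)$, with $p$ entries $d-p$, and put $R_p=X_{\rho_p}$. Thus $R_0=\one$ and $R_1=X_{\sigma_d}$. Theorem \ref{thm:B} asserts that $\Lambda^pR_1\equiv R_p$.

Let $0<p<\min(d,n)$. If $n\leq d$, the diagram of $\rho_p$ has two sectors, consisting of $n-p$ and of $p$ nested cups. If $n>d$, it is the diagram for $n-1$ enclosed by one more cup. In both cases the two leaves are at distance $d$, and $m(\rho_p)=\binom{\min(d,n)}{p}$. Denote the modules for $GL(n-1|n-1)$ by $R'_p$. For $1\leq p\leq\min(d,n-1)$, Theorem \ref{thm:DS} gives
\begin{equation}\label{eq:branch}
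DS(R_p)\cong\begin{cases}R'_p& n>d,\\ R'_p\oplus (B^{-1}\otimes R'_{p-1})& n\leq d.\end{cases}
\end{equation}

\subsection{Weight estimates}
For a weight $\nu$ of $T$ let $\|\nu\|$ be half the sum of the absolute values of its coordinates. Thus $\|[\alpha]\|=\sum|\alpha_i|$, and every root has norm $1$.

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item If $\alpha_n\geq0$, every weight $\nu$ of $X_\alpha$ satisfies $\|\nu\|\leq\sum\alpha_i$.
\item If $X_\alpha^\vee\cong X_\mu$, then $\mu_1=\#\{i:\alpha_i>\alpha_n\}-\alpha_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q=\sum\alpha_i$. The subspace $\g_1^{\otimes q}$ of $\g^{\otimes q}$ is killed by $\g_1$, and by Schur--Weyl duality it contains a $\g_0$-highest weight vector of weight $[\alpha]$. So $X_\alpha$ is a subquotient of $\g^{\otimes q}$ up to parity.

(2) Let $j=\#\{i:\alpha_i>\alpha_n\}$. The leftmost right end of a cup of $\alpha$ is at $\alpha_n-j+1$. Its reflection $j-\alpha_n$ is the rightmost left end of a cup of $\mu$, which is $\mu_1$.
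\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Suppose the theorem holds for $n\geq2$. Apply $DS$ and use \eqref{eq:branch} together with
\[ \Lambda^p(R_1'\oplus B^{-1})\cong\Lambda^pR_1'\oplus (B^{-1}\otimes\Lambda^{p-1}R_1'). \]
By induction on $p$ the theorem follows for $n-1$. We may therefore assume $n\geq d^2$.

The cups of $\sigma_d$ then fill the interval $[1-n,n]$. So $c(\sigma_d)=0$, and Proposition \ref{prop:det} gives $\Lambda^dR_1\equiv\one$. It follows that
\begin{equation}\label{eq:hodge}
\Lambda^pR_1\equiv\Lambda^{d-p}(R_1^\vee).
\end{equation}
Reflecting the diagram shows that $R_1^\vee=X_{(1,\dots,1,0,\dots,0)}$ with $d-1$ entries $1$. In particular, the first coordinate of every weight of $R_1^\vee$ is at most $1$.

We use induction on $p$, the cases $p\leq1$ being trivial. Let $Y$ be an indecomposable summand of $\Lambda^pR_1$ with $\sdim Y\neq0$. Since $\sdim\Lambda^pR_1=\binom dp=\sdim R_p$, it suffices to show $Y\cong R_p$. The module $Y$ lies in the principal block. In the following we ignore parity shifts.

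\emph{Composition factors.} Let $X_\alpha$ be a composition factor of $Y$. By \eqref{eq:hodge}, $Y$ is a summand of $(R_1^\vee)^{\otimes(d-p)}$, and so $\alpha_1\leq d-p$. Since $Y^\vee$ is a summand of $(R_1^\vee)^{\otimes p}$, Lemma \ref{lem:weights}(2) gives
\[ \#\{i:\alpha_i>\alpha_n\}-\alpha_n\leq p. \]
If $\alpha_n\neq0$, more than $n-p$ entries of $\alpha$ are nonzero. But Lemma \ref{lem:weights}(1), applied to $R_1$, gives $\sum|\alpha_i|\leq p(d-1)\leq n-p$. Hence $\alpha_n=0$, and $\alpha$ is a partition contained in the rectangle $\rho_p$.

\emph{Head and socle.} By the induction hypothesis, $Y$ is a summand of $R_{p-1}\otimes R_1$. A tensor product of two irreducible modules is generated by the tensor product of a highest weight vector of the first and a lowest weight vector of the second. In our case this vector has the weight $[\nu]$ with
\[ \nu=\rho_{p-1}-(\underbrace{1,\dots,1}_{d-1},0,\dots,0)=(\underbrace{d-p,\dots,d-p}_{p-1},\underbrace{-1,\dots,-1}_{d-p},0,\dots,0), \]
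and $\|[\nu]\|=p(d-p)$. So $[\nu]$ is a weight of every irreducible quotient $X_\alpha$ of $Y$. Lemma \ref{lem:weights}(1) gives $\sum\alpha_i\geq p(d-p)$, and hence $\alpha=\rho_p$. As $R_{p-1}\otimes R_1$ is fixed by $*$, every irreducible submodule of $Y$ is also a quotient of $R_{p-1}\otimes R_1$. The same estimate shows that it is $R_p$.

\emph{Conclusion.} All composition factors $X_\alpha$ of $Y$ other than $R_p$ satisfy $\sum\alpha_i<p(d-p)$. So the vectors of weight $[\rho_p]$ in $Y$ are highest weight vectors. They generate $Y$, because every irreducible quotient of $Y$ is $R_p$. The submodule generated by one homogeneous such vector is irreducible: its radical does not have the weight $[\rho_p]$, so it contains no irreducible submodule of $Y$. Thus $Y$ is semisimple. Being indecomposable of positive superdimension, it is $R_p$. \qed

\begin{remark}
Since Theorem \ref{thm:B} contradicts a published statement, we record an independent check of the first new case. It is not used in the proofs. For large $n$ let $\Delta_\alpha$ be the class of the traceless mixed tensors of type $(\alpha;\alpha^T)$. The module $X_{\sigma_4}$ is the parity shift of a module $S$ of class $\Delta_3-\Delta_2+\Delta_1-\Delta_\emptyset$, so that $\Lambda^2X_{\sigma_4}\cong Sym^2S$. By Koike's product formula \cite{Ko}, the part of $Sym^2S$ in the principal block has the class
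\[ \Delta_{22}-\Delta_{21}+\Delta_2+\Delta_{11}-\Delta_1+\Delta_\emptyset , \]
which is the class of $X_{(2,2,0,\dots,0)}$.
\end{remark}

\section{The derived group}

\subsection{Deleting outer cups}

\begin{lem}\label{lem:comb}
Let $n\geq3$, and suppose that $\lambda$ has at least two outer cups.
\begin{enumerate}
\item An equivalence class contains $\lambda\setminus\gamma$ for at most two outer cups $\gamma$.
\item There is an outer cup $\gamma$ such that $\lambda\setminus\gamma$ is not a translate of $\lambda\setminus\gamma'$ for any outer cup $\gamma'\neq\gamma$.
\item If $\lambda$ has at least three leaves and $n\geq4$, then $m(\lambda)\geq8$. If equality holds, $\lambda$ is of type {\rm(NSD)}.
\end{enumerate}
\end{lem}

\begin{proof}
Call the smallest interval containing a diagram its span. Deleting the first or the last outer cup shortens the span. Deleting any other outer cup preserves it. Two equivalent diagrams with the same span are equal, or are mirror images under the reflection of the span. This proves (1). It also proves (2) if there are at least three outer cups, by taking $\gamma$ neither first nor last. Suppose there are just two outer cups $\gamma,\gamma'$. By symmetry we may assume that the left one, $\gamma$, is not a leaf. Then the leftmost sector of $\lambda\setminus\gamma$ is shorter than that of $\lambda\setminus\gamma'$, which proves (2).

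If the sectors have $n_1,\dots,n_s$ cups and $m_1,\dots,m_s$ admissible orderings, then $m(\lambda)=\binom{n}{n_1,\dots,n_s}\prod m_i$. For $s\geq3$ and $n\geq4$ this is at least $12$. For $s=2$ one sector has at least two leaves, and so $n_i\geq3$ and $m_i\geq2$ for this sector. Hence $m(\lambda)\geq8$. Equality forces $\{n_1,n_2\}=\{1,3\}$, and such a diagram is not symmetric.
\end{proof}

\subsection{Small representations}
We use the Dynkin index, normalised to be $1$ on the standard representation of $\mathfrak{sl}_N$. It is a nonnegative integer, additive on direct sums, and multiplicative under composition of embeddings of simple Lie algebras \cite{Dy}. The tables in \cite{Dy} and \cite{AVE} give the following for a simple irreducible subalgebra $\h\subset\mathfrak{sl}(V)$.
\begin{itemize}
\item The index of $V$ is $1$ if and only if $\h=\mathfrak{sl}(V)$ or $\h=\mathfrak{sp}(V)$.
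\item It is $2$ if and only if $\h=\mathfrak{so}(V)$ with $\dim V\geq5$, or $\h$ is $G_2\subset\mathfrak{so}_7$ or $\mathfrak{spin}_7\subset\mathfrak{so}_8$.
\item If it is $4$, then $\dim V\leq16$.
\end{itemize}

\subsection{The induction}

\begin{thm}\label{thm:derived}
Let $n\geq2$.
\begin{enumerate}
\item Let $\lambda\in\Sigma_n$. Then $G_\lambda=SL(V_\lambda)$ in the {\rm(NSD)} case, and $G_\lambda$ is $Sp(V_\lambda)$ or $SO(V_\lambda)$ in the {\rm(SD)} case. The orthogonal group occurs only if $m(\lambda)\geq9$.
\item The map $G_n\to\prod_{\lambda\in\Sigma_n}G_\lambda$ is an isomorphism.
\end{enumerate}
\end{thm}

The diagram of $\sigma_d$ is symmetric only if $\min(d,n)=2$. So (1) says in particular that $G_{\sigma_d}=SL(\min(d,n))$.

\begin{proof}
We first show that (1) implies (2) for the same $n$. By Theorem \ref{thm:B}, the category $Rep(H_n)$ is generated by $B$ and the $V_\lambda$ with $\lambda\in\Sigma_n$. So the map is injective. The Lie algebras in (1) are $\mathfrak{sl}_N$, symplectic algebras, and $\mathfrak{so}_N$ with $N\geq9$. They are simple, and every isomorphism between two of them carries the standard representation to the standard representation or its dual. Hence, if $V_\lambda$ and $V_\mu$ factor through the same simple quotient of $\Lie G_n$, then $\lambda$ and $\mu$ are equivalent by Corollary \ref{cor:restr}. Distinct elements of $\Sigma_n$ are inequivalent; for the $\sigma_d$, note that $d$ is the distance between the leaves. So they give distinct simple quotients. Therefore $G_n$ maps onto every finite subproduct, and (2) follows.

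We prove (1) by induction on $n$. For $n=2$ the group $G_\lambda$ is connected semisimple and irreducible on a plane, so it is $SL(2)=Sp(2)$. Let $n\geq3$, and put $V=V_\lambda$ and $\h=\Lie G_\lambda$.

If $\lambda$ has a single outer cup $\gamma$, then $V$ restricts to $V_{\lambda\setminus\gamma}$. The weight $\lambda\setminus\gamma$ is equivalent to an element of $\Sigma_{n-1}$, and it is of type (SD) if and only if $\lambda$ is. The assertion follows from $G_{\lambda\setminus\gamma}\subset G_\lambda\subset SL(V)$, since $G_\lambda$ is connected and preserves the form in the (SD) case. From now on $\lambda$ has at least two outer cups.

\emph{Step 1: a subalgebra.} By induction and Theorem \ref{thm:B} we know the action of $G_{n-1}$ on $V=\bigoplus_\gamma V_{\lambda\setminus\gamma}$. We choose a simple factor $\s$ of $\Lie G_{n-1}$, with standard representation $U$, as follows.
\begin{enumerate}
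\item[(a)] If $\lambda=\sigma_d$, then $n\leq d$. Take the factor $\mathfrak{sl}_{n-1}$ attached to $\sigma_d$. By \eqref{eq:branch}, $V$ is the sum of $U$ and a trivial representation.
\item[(b)] If $n=3$ and $\lambda$ has three leaves, at positions $a_1<a_2<a_3$, take the factor $\mathfrak{sl}_2$ attached to $\sigma_{a_3-a_1}$. It acts nontrivially only on the constituent obtained by deleting the middle cup.
\item[(c)] If $n\geq4$ and $\lambda$ has at least three leaves, there is an outer cup $\gamma$ such that $\lambda\setminus\gamma$ still has at least three leaves. Indeed, take an outer cup which is not a leaf if there is one, and any cup otherwise. Let $\s$ be the factor attached to the class of $\lambda\setminus\gamma$. By Lemma \ref{lem:comb}(1), it acts nontrivially on at most two constituents, each of which is $U$ or $U^\vee$.
\end{enumerate}

\emph{Step 2: $\h$ is simple.} Otherwise $\h=\h'\oplus\h''$ and $V=V'\otimes V''$ with both factors of dimension at least $2$. We may assume that $\s$ acts nontrivially on $V'$. The nonzero highest weights of $\s$ in $V$ are fundamental weights, so none of them is a sum of two nonzero dominant weights. Hence $\s$ acts trivially on $V''$. The number of nontrivial $\s$-constituents of $V$ is then divisible by $\dim V''$. So we are in case (c), $\dim V''=2$, and the nontrivial $\s$-constituents span $U'\otimes V''$ for a subspace $U'\subset V'$.

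The other simple factors of $\Lie G_{n-1}$ act trivially on $U'\otimes V''$. They act on $V''$ by operators of trace zero, so they act trivially on $V''$. Thus $V\cong V'\oplus V'$ under $G_{n-1}$. By Corollary \ref{cor:restr}, every $\lambda\setminus\gamma$ is then a translate of some $\lambda\setminus\gamma'$ with $\gamma'\neq\gamma$. This contradicts Lemma \ref{lem:comb}(2).

\emph{Step 3: the index.} The index of $V$ for $\h$ divides its index for $\s$. The latter is $1$ in cases (a) and (b), and it is $1$, $2$ or $4$ in case (c). The value $4$ requires two nontrivial constituents and $\s=\mathfrak{so}(U)$. By induction we then have $\dim V\geq2\dim U\geq18$. So the index of $V$ for $\h$ is $1$ or $2$.

If it is $1$, then $\h$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. If it is $2$, we are in case (c) and $V$ is selfdual. Then $\dim V\geq9$ by Corollary \ref{cor:restr} and Lemma \ref{lem:comb}(3), and so $\h=\mathfrak{so}(V)$. Finally $\dim V\geq3$, so Corollary \ref{cor:restr} shows that $\h=\mathfrak{sl}(V)$ exactly in the (NSD) case.
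\end{proof}

\section{The groups $H_{m|n}$}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:C}}
By \eqref{eq:dec}, which is \cite[Theorem 1.4]{HW3}, we may assume $m=n$. The description of $G_n$ is Theorem \ref{thm:derived}. Let $H'$ be the subgroup of $\Gm\times\prod GL(V_\lambda)$ defined in Theorem \ref{thm:C}. The representations $B$ and $V_\lambda$, $\lambda\in\Sigma_n$, generate $Rep(H_n)$. By Proposition \ref{prop:det} they define a closed embedding $H_n\to H'$. The kernel of $t:H'\to\Gm$ is $\prod_{\lambda\in\Sigma_n}G_\lambda$, which lies in $H_n$ by Theorem \ref{thm:derived}. The character $t$ is surjective on $H_n$. Hence $H_n=H'$. \qed

\subsection{The irreducible representations}
Let $H_\lambda$ be the image of $H_n$ in $GL(V_\lambda)$.

\begin{cor}\label{cor:Hlambda}
The group $G_\lambda$ is trivial if $\lambda$ is constant. If $\lambda$ has two distinct entries, with the larger one occurring $p$ times, put $d=\lambda_1-\lambda_n+p$ and $N=\min(d,n)$; then $G_\lambda$ is the image of $SL(N)$ in $GL(\Lambda^pk^N)$. Otherwise $G_\lambda$ is $SL(V_\lambda)$, $SO(V_\lambda)$ or $Sp(V_\lambda)$ as in Theorem \ref{thm:C}. In all cases $H_\lambda=G_\lambda$ if $c(\lambda)=0$, and $H_\lambda=\Gm\cdot G_\lambda$ if $c(\lambda)\neq0$.
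\end{cor}

\begin{proof}
The assertions on $G_\lambda$ follow from Theorems \ref{thm:B} and \ref{thm:derived}. The group $H_\lambda$ is connected and irreducible, and its determinant is $B^{\ell(\lambda)}$. This gives the last assertion.
\end{proof}

Now let $r=m-n>0$. By \cite[Theorem 1.4]{HW3}, the irreducible module of positive superdimension with highest weight $(\nu,\lambda_1,\dots,\lambda_n\,|-\lambda_n,\dots,-\lambda_1)$, $\nu\in\Z^r$, corresponds to the representation $L(\nu)\boxtimes V_\lambda$ of $GL(r)\times H_n$. By \cite[Theorem 1.2]{HW3}, every other irreducible module of positive superdimension is a character twist of one of these in the semisimplification. So Corollary \ref{cor:Hlambda} describes the action of $H_{m|n}$ on all of them. The group $H_{m|n}$ is connected, and its character group is free on the determinant of $GL(r)$ and $B$.

\subsection{Examples}

\begin{example}
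Let $\lambda,\mu$ be nonconstant weights of $GL(n|n)$. The number of indecomposable summands of $X_\lambda\otimes X_\mu$ of nonzero superdimension is as follows.
\begin{itemize}
\item If $\lambda$ and $\mu$ are equivalent and have at least three distinct entries, it is $2$ in the (NSD) case and $3$ in the (SD) case.
\item If both have two distinct entries, with parameters $(d,p)$ and $(d,q)$ for the same $d$, it is $1+\min(p,q,N-p,N-q)$, where $N=\min(d,n)$.
\item In all other cases it is $1$.
\end{itemize}
For instance $X_{(3,0,0,0)}\otimes X_{(2,2,0,0)}\equiv X_{(1,1,1,0)}\oplus J$, with $J$ indecomposable of superdimension $20$.
\end{example}

\begin{example}
The weight $\lambda=(3,2,1,0)$ has four leaves and is of type (SD), with $m(\lambda)=24$ and $c(\lambda)=0$. Its form is symmetric by \cite[Theorem 1.3]{HW2}. Hence $H_\lambda=SO(24)$, which settles the smallest case left open in \cite{HW2} and \cite{HW3}.
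\end{example}

\end{document}
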